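# Chaos in the broken phase and the law of blow-up in $\mathcal{PT}$-symmetric coupled Liénard oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Duffing oscillators with balanced, position-dependent loss and gain of order $\delta$. Chaos, blow-up and the control of blow-up have been reported numerically in this model for $\delta=1,2$. We prove that, for every $\delta$, the flow has a compact invariant set of positive topological entropy for all but finitely many values of the gain $\gamma$ in an explicit range. The proof is analytic and uses no small parameter. At the original values of the other parameters, the range contains $1.325\le\gamma\le1.85$, inside the broken phase. We also determine exactly when blow-up can occur in finite time. In the first-order model below that threshold, every unbounded solution grows at the rate $3\alpha\gamma/(9\alpha-\eta^2)$ while the lossy oscillator stays bounded. In that case, and for every even order, no prescribed driving force can keep all solutions bounded.

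## I. INTRODUCTION

Bender and Boettcher found that Hamiltonians with parity-time ($\mathcal{PT}$) symmetry can have real spectra without being Hermitian [1]. The idea has since been realized by balancing gain against loss in waveguides and electronic circuits [2]. For nonlinear oscillators, the symmetry makes the equations reversible, but it does not usually supply a conserved energy.

Deka, Govindarajan, Kulkarni and Sarma [3] introduced a pair of Liénard oscillators of this kind. For damping of order one, their simulations showed oscillation death, transient chaos, blow-up, and suppression of blow-up by a chirped drive. For order two they showed a quasiperiodic route to chaos. Later studies of closely related oscillators also identify chaos numerically [4,5]. Unbounded growth has been observed in cubic oscillator dimers [6] and analyzed for their Schrödinger envelope equations [7]. We know of no published proof of chaos, or of a growth law, for the model of Ref. [3].

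General theory gives complicated dynamics near a nondegenerate symmetric homoclinic orbit of a reversible system [8,9]. The difficulty in a given model is to find such an orbit far from any solvable limit. For fourth-order equations of Fisher–Kolmogorov type this is done with an action functional or an energy integral [10]. Neither is available here.

In this work we construct the connecting orbits by other means and deduce chaos for every order of damping (Theorem 2). An invariant cone controls the zeros of bounded solutions. This lets us continue a heteroclinic orbit from infinite gain down to an explicit finite gain. We also describe the unbounded solutions, and show that the control proposed in Ref. [3] cannot work for all initial conditions (Theorem 1).

Section II sets out the model. Section III treats the stationary states, then unbounded motion, then chaos. Section IV comments on a circuit realization, and Sec. V concludes.

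## II. MATHEMATICAL MODEL

The oscillators obey
$$
\begin{aligned}
\ddot x_1+f(x_1)\dot x_1+g(x_1)+\kappa x_2&=d_1(t),\\
\ddot x_2-f(x_2)\dot x_2+g(x_2)+\kappa x_1&=d_2(t),
\end{aligned}\tag{1}
$$
with $f(x)=\gamma+\eta x^\delta$ and $g(x)=\omega_0^2x+\alpha x^3$. All parameters are positive and $\delta\ge1$ is an integer. The drives $d_j$ are continuous, and they vanish unless stated otherwise. We write $F,G$ for the primitives of $f,g$ that vanish at zero.

Since $g$ is odd and increasing, every stationary state has $x_2=-x_1$. Besides the origin $O$, there are two such states when $m=\kappa-\omega_0^2>0$. They lie at $x_1=\pm a$, where $a=\sqrt{m/\alpha}$.

When $m>0$ we set $x_1=au$ and $x_2=-av$, which gives
$$
\ddot u+f(u)\dot u+g(u)=\kappa v,\qquad \ddot v-f(-v)\dot v+g(v)=\kappa u.\tag{2}
$$
In these variables we keep the letters $f,g$ for
$$
f(u)=\gamma+bu^\delta,\qquad g(u)=\omega_0^2u+mu^3,\qquad b=\eta a^\delta .
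$$
Let $z=(u,\dot u,v,\dot v)$. The $\mathcal{PT}$ symmetry says that $Rz(-t)$ is a solution whenever $z(t)$ is, where
$$
Rz=(-v,\dot v,-u,\dot u).
$$
The fixed set $\operatorname{Fix}R$ is a plane. The map $R$ exchanges the states $P_\pm=\pm(1,0,1,0)$, called FP1 and FP2 in Ref. [3]. The substitution $z\to-z$ replaces $f(u)$ by $f(-u)$.

A connection from $P_-$ to $P_+$ is *symmetric* if $z(0)\in\operatorname{Fix}R$, that is, if $v(t)=-u(-t)$. It is *nondegenerate* if the tangent planes of $W^u(P_-)$ and $W^s(P_+)$ share only the flow direction. In that case $W^s(P_+)$ is transverse to $\operatorname{Fix}R$. Indeed, a nonzero tangent vector fixed by $R$ would lie in both planes, and it could not be parallel to the flow, which $R$ reverses.

## III. RESULTS AND DISCUSSION

The eigenvalues of the Jacobian at $P_+$ satisfy
$$
(\lambda^2+\Gamma_1\lambda+\Omega)(\lambda^2-\Gamma_2\lambda+\Omega)=\kappa^2,\tag{3}
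$$
where $\Gamma_1=f(1)$, $\Gamma_2=f(-1)$ and $\Omega=g'(1)=\kappa+2m$. For odd $\delta$, the Routh–Hurwitz criterion shows that all roots have negative real part exactly when $\gamma^2<b^2+\kappa^2/\Omega$. This is the threshold of oscillation death.

If instead $\Gamma_1,\Gamma_2\ge\sqrt{2\kappa}$, then for real $\omega$
$$
|\Omega-\omega^2\pm i\Gamma_j\omega|^2-\kappa^2\ge(\omega^2-2m)^2+4\kappa m>0 .
$$
No root then crosses the imaginary axis as the right side of (3) is reduced to zero. Hence $P_+$ has two stable and two unstable eigenvalues. If none of them is real, $P_+$ is called a *bifocus*.

### A. Case I: Unbounded motion and its control

Call a drive *tame* if $d_j=\dot q_j+r_j$ with $q_j$ and $r_j$ bounded. Every bounded drive is tame. For $\eta^2<8\alpha$, put $\nu=\sqrt{2\alpha-\eta^2/4}$ and
$$
Q=y^2+\tfrac12\eta x^2y+\tfrac12\alpha x^4,\qquad
\vartheta=\nu^{-1}\arg\!\left(y+\tfrac14\eta x^2+\tfrac i2\nu x^2\right),\qquad H=Qe^{\eta\vartheta},
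$$
with the argument taken in $[0,\pi]$. The function $H$ is the known first integral of the modified Emden equation [11]. It is comparable to $x^4+y^2$.

**Theorem 1.**

(a) All undriven solutions of (1) exist for all $t>0$ if and only if $\delta=1$ and $\eta^2<8\alpha$. Otherwise a nonempty open set of initial data blows up in finite time.

(b) Let $\delta$ be even, or let $\delta=1$ and $\eta^2<8\alpha$. Under a tame drive, every solution either eventually remains in a fixed ball or tends to infinity. Under any continuous drive, a nonempty open set of initial data gives unbounded solutions.

(c) Let $\delta=1$ and $\eta^2<8\alpha$, and let the drive be tame. Along every unbounded solution, $(x_1,\dot x_1)$ stays bounded and
$$
H(x_2,-\dot x_2)^{1/4}=Ae^{\sigma t}+O(1),\qquad \sigma=\frac{3\alpha\gamma}{9\alpha-\eta^2},
$$
for some $A>0$.

*Proof.* Below, $c$ and $C$ are positive constants. With $y_1=\dot x_1-q_1$, the lossy oscillator takes the form
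$$
\dot x=y+q,\qquad \dot y=-f(x)(y+q)-g(x)+w,\tag{4}
$$
where $q$ is bounded and $w=r_1-\kappa x_2$.

*Step 1: one oscillator.* We construct functions $V,D\ge0$ of $(x,y)$, both tending to infinity with $(x,y)$, and an exponent $k$ such that
$$
\dot V\le-cD+C(1+|w|^k).\tag{5}
$$
For every constant $C_0$ they will also satisfy
$$
\sup\{|\tilde x|^k:V(\tilde x,\tilde y)\le V(x,y)+C_0\}=o(D(x,y))\quad\text{as }(x,y)\to\infty.\tag{6}
$$

For even $\delta$, take $V=\frac12y^2+\frac12(y+F)^2+2G$. Then
$$
\dot V=-fy^2-gF-fqy+2gq+w(2y+F).
$$
Young's inequality gives (5) with $D=y^2+x^{\delta+4}$ and $k=(\delta+4)/3$. At infinity $V$ is comparable to $y^2+x^{2\delta+2}$, which gives (6).

For $\delta=1$, assign weight one to $x$ and weight two to $y$. The leading part of (4) is $X_0=y\partial_x-(\eta xy+\alpha x^3)\partial_y$. Differentiation gives
$$
X_0Q=-\eta xQ,\qquad X_0\vartheta=x,\qquad X_0H=0,\qquad \partial_y\log H=2y/Q,
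$$
$$
X_0(xy/Q)=(y^2-\alpha x^4)/Q,\qquad X_0(x^3/Q)=(3x^2y+\eta x^4)/Q .
$$
It follows that $y^2/Q=c_0+X_0\chi$, where
$$
c_0=\frac{6\alpha}{9\alpha-\eta^2},\qquad \chi=\frac{(1-c_0)xy-c_0\eta x^3/6}{Q}.
$$
The function $\chi$ has weight $-1$. Set $V=H^{1/2}(1+\gamma\chi)$ outside a large compact set, and extend it smoothly with $V\ge1$.

In $\dot V$ the terms of weight two are
$$
-\gamma H^{1/2}y^2/Q+\gamma H^{1/2}X_0\chi=-\gamma c_0H^{1/2}.
$$
The remaining terms have weight at most one, apart from $w\,\partial_yV=O(|w|)$. Since $\gamma c_0=2\sigma$,
$$
\dot V=-2\sigma V+O(\sqrt V+|w|).\tag{7}
$$
As $|x|\le C\sqrt V$, both (5) and (6) hold with $D=V$ and $k=1$.

*Step 2: part (b).* Let $y_2=\dot x_2-q_2$, $V_1=V(x_1,y_1)$ and $V_2=V(x_2,-y_2)$. Define $D_1,D_2$ in the same way. The gain oscillator has the form (4) in reversed time, so $\dot V_2\ge cD_2-C(1+|x_1|^k)$.

By (6), the function $W=V_2-V_1$ satisfies $\dot W\ge1$ outside a compact set. Let $W_*$ be the maximum of $W$ on that set. Once $W>W_*$, the function $W$ keeps increasing and the solution tends to infinity, in finite or infinite time.

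If instead $W\le W_*$ throughout, then (5) and (6) give $\dot V_1\le-1$ whenever $V_1$ is large. Hence $V_1$ and $V_2$ are eventually below fixed bounds. This proves the dichotomy. The initial data with $W>W_*$ form a nonempty open set.

Now take an arbitrary continuous drive. If no solution is bounded, there is nothing to prove. If one solution is bounded, then (1) expresses $d_j$ as the derivative of the bounded function $\dot x_j$ plus a bounded function. The drive is therefore tame, and the preceding argument applies.

*Step 3: part (c).* Equation (7) and its mirror image show that $V_1+V_2$ grows at most exponentially. Thus all solutions are global.

On an unbounded solution $W\to\infty$, so eventually $|x_1|\le C\sqrt{V_2}$. Therefore
$$
\frac{d}{dt}\sqrt{V_2}=\sigma\sqrt{V_2}+O(1),
$$
and $\sqrt{V_2}=Ae^{\sigma t}+O(1)$. Unboundedness forces $A>0$, and $\sqrt V=H^{1/4}+O(1)$ gives the stated law.

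The identity $X_0\vartheta=x$ gives $x_2=-\frac{d}{dt}\vartheta(x_2,-y_2)+O(1)$, and $\vartheta$ is bounded. Thus $d_1-\kappa x_2$ is itself a tame drive for the lossy oscillator. Applying (5) with bounded $w$ shows that this oscillator stays bounded.

*Step 4: part (a).* It remains to produce blow-up in finite time. Put $\ell=\eta/4$ if $\delta=1$ and $\eta^2\ge8\alpha$, and put $\ell=1$ if $\delta\ge2$. Start with $|x_1|,|\dot x_1|<1$, with $x_2=X$ large, and with $\dot x_2>\ell x_2^2$.

On the surface $\dot x_2=\ell x_2^2$,
$$
\frac{d}{dt}(\dot x_2-\ell x_2^2)=\ell x_2^2f(x_2)-2\ell^2x_2^3-g(x_2)-\kappa x_1 .
$$
This is positive for $x_2\ge X$ and $|x_1|\le2$. For $\delta=1$, note that the leading terms are $(\eta^2/8-\alpha)x_2^3+\gamma\ell x_2^2$. So $\dot x_2>\ell x_2^2$ as long as $|x_1|\le2$, and the elapsed time is at most $1/(\ell X)$.

Integrating $\frac{d}{dt}(\dot x_1+F(x_1))=-g(x_1)-\kappa x_2$ gives $|\dot x_1|\le C[1+\log(x_2/X)]$. Hence
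$$
|x_1(t)-x_1(0)|\le\int_X^\infty\frac{C[1+\log(x/X)]}{\ell x^2}\,dx=\frac{2C}{\ell X}<1 .
$$
The condition $|x_1|\le2$ therefore never fails, and the solution ends by time $1/(\ell X)$. ∎

For the blow-up reported in Ref. [3], with $\alpha=1$, $\eta=0.1$ and $\gamma=0.4$, the exponent is $\sigma=120/899$. Part (b) applies to the chirped drive used there. Such a drive may keep a particular solution bounded, but it always leaves an open set of unbounded ones.

### B. Case II: Bounded motion and chaos in the broken phase

We now use (2). Suppose that there are numbers $\gamma_0>0$ and $M\in(1,2]$, and an odd smooth function $\Lambda$, with the following properties.

- **(H1)** $2\kappa\le\gamma_0^2<4\Omega$.
- **(H2)** $\Lambda(u)>0$ and $\Lambda(u)[\gamma_0-\Lambda'(u)]\ge g(u)$ for $0<u\le M$.
- **(H3)** With $u_*=1+\kappa(M-1)/\Omega$,
$$
\frac{M-u_*}{M+u_*}>\exp\!\left(-\frac{\pi\gamma_0}{\sqrt{4\Omega-\gamma_0^2}}\right).
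$$

Put $\gamma_*=\gamma_0$ for even $\delta$, and $\gamma_*=\gamma_0+bM^\delta$ for odd $\delta$. Then $f\ge\gamma_0$ on $[-M,M]$ whenever $\gamma\ge\gamma_*$.

**Theorem 2.** Assume $\kappa>\omega_0^2$ and (H1)–(H3). For all but finitely many $\gamma\ge\gamma_*$, the states $P_-$ and $P_+$ are joined in both directions by nondegenerate symmetric connections. If in addition (3) has no real root, then every neighborhood of this cycle contains a compact invariant set on which the flow has positive topological entropy.

**Corollary.** Take $\kappa=0.5$, $\omega_0^2=0.25$, $\alpha=1$ and $\eta=0.1$, as in Ref. [3]. For every $\delta\ge1$, the flow has a compact invariant set of positive topological entropy for all but finitely many $\gamma$ in
$$
[1.25,\,1.9]\quad(\delta\text{ even}),\qquad\qquad[1.325,\,1.85]\quad(\delta\text{ odd}).
$$

*Proof of the Corollary.* Here $m=1/4$, $\Omega=1$ and $b=2^{-\delta}/10$. Choose $\gamma_0=5/4$, $M=3/2$ and $\Lambda=u-u^3/5$. Condition (H1) is clear. Condition (H2) follows from
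$$
\Lambda(\gamma_0-\Lambda')-g=u^3\left(\tfrac3{10}-\tfrac3{25}u^2\right).
$$
Condition (H3) reads $5\pi/\sqrt{39}>\log11$. It holds because the left side exceeds $2.5$ and the right side is below $2.4$. Also $bM^\delta\le0.075$.

For even $\delta$, Eq. (3) has a real root only if $(\gamma+b)^2\ge2+\sqrt3$. This fails for $\gamma\le1.9$.

For odd $\delta$ and real $\lambda$, write $y=|\lambda|$. If $\gamma\le1.85$, the left side of (3) is
$$
(\lambda^2+b\lambda+1)^2-\gamma^2\lambda^2\ge(y^2-1.9y+1)(y^2+1.8y+1).
$$
On $[0,0.4]$, $[0.4,0.7]$ and $[0.7,\infty)$, this product is at least $0.4$, $0.16\times1.88$ and $0.0975\times2.75$, respectively. Each bound exceeds $\kappa^2=1/4$. ∎

In the proof of Theorem 2 we assume $\gamma\ge\gamma_*$. The arguments apply equally with $f(u)$ replaced by $f(-u)$.

#### 1. Bounds and zeros

Call a solution *confined* if it is defined on $\mathbb R$ and satisfies $|u|,|v|\le M$. Such a solution has
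$$
|\dot u|,|\dot v|\le[\kappa M+g(M)]/\gamma_0 ,
$$
because a larger velocity would keep growing, backward in time for $u$ and forward for $v$. For bounded $\gamma$, confined solutions therefore form a compact family under locally uniform convergence.

**Lemma 1.** A confined solution satisfies $|u|,|v|<M$.

*Proof.* By the symmetries it suffices to exclude a maximum $u=M$. At such a point $\ddot u\le\kappa M-g(M)<0$, so $\dot u=p(u)>0$ just before it. For $u\ge-2$,
$$
g(u)-\kappa-\Omega(u-1)=m(u-1)^2(u+2)\ge0 .
$$
Hence, as long as $p>0$,
$$
pp'\le\Omega(u_*-u)-\gamma_0p .
$$
Let $p_0(u)$ solve the corresponding equality with $p_0(M)=0$. It describes half a swing of a linear damped oscillator. By (H3), that swing begins to the left of $-M$.

The difference $\Delta=(p^2-p_0^2)/2$ satisfies
$$
\Delta(M)=0,\qquad \Delta'\le-\frac{2\gamma_0}{p+p_0}\,\Delta .
$$
The coefficient is integrable, since $p_0$ is of order $\sqrt{M-u}$ near $M$. Thus $\Delta\ge0$ for $u<M$, so $p\ge p_0>0$ on $[-M,M)$. The solution then crossed $u=-M$ with nonzero velocity, which is a contradiction. ∎

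The next lemma uses cones of the kind familiar from monotone cyclic feedback systems [12].

**Lemma 2.** Along a nonzero confined solution, all zeros of $u$ are simple. Nonzero confined solutions for which $u$ has at most one zero stay a positive distance from $O$, uniformly for bounded $\gamma$.

*Proof.* Put $r=\dot u+\Lambda(u)$ and $s=\dot v-\Lambda(v)$. Then
$$
\begin{aligned}
\dot u&=-\Lambda(u)+r,&\dot r&=-[f(u)-\Lambda'(u)]r+C_1(u)+\kappa v,\\
\dot v&=\Lambda(v)+s,&\dot s&=[f(-v)-\Lambda'(v)]s+C_2(v)+\kappa u,
\end{aligned}
$$
where $C_{1,2}(x)=\Lambda(x)[f(\pm x)-\Lambda'(x)]-g(x)$. By (H2), $C_j(x)/x\ge0$ for $0<|x|\le M$. Along a confined solution, this is therefore a linear cooperative irreducible system with time-dependent coefficients.

Suppose a nonzero confined solution met the cone $\mathcal C=\{u,r,v,s\ge0\}$. All four components would then become positive. The inequality $\dot v\ge\Lambda(v)$ would push $v$ past $M$, which is impossible. The same argument excludes $-\mathcal C$, and reversibility excludes $\pm R\mathcal C$.

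Since $R(u,r,v,s)=(-v,s,-u,r)$, these four cones make up the set
$$
\{uv\ge0,\ rs\ge0\}.
$$
A double zero of $u$ would lie in this set. This proves the first claim.

For the second, suppose that nonzero confined solutions satisfy $z_n(t_n)\to0$. Along a subsequence, $z_n(t_n+t)/|z_n(t_n)|$ converges to a nonzero solution of the linearization at $O$. This limit avoids the interiors of the four cones.

The characteristic equation at $O$ is
$$
\lambda^4+(2\omega_0^2-\gamma^2)\lambda^2+\omega_0^4-\kappa^2=0 .
$$
Since $\kappa>\omega_0^2$, its roots are a real pair $\pm\rho_0$ and an imaginary pair. By the Perron–Frobenius theorem, $\rho_0$ has an eigenvector inside $\mathcal C$. Its mirror image is an eigenvector for $-\rho_0$.

Both exponential modes must therefore be absent from the limit. Its $u$-component is then a nonzero sinusoid, so $u_n$ has at least two zeros for large $n$. ∎

**Lemma 3.** A confined solution with $u,v\ge0$ that stays away from $O$ is the constant solution $P_+$.

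*Proof.* We use a multiplier of Popov type. Write $U=u-1$ and $V=v-1$, so that
$$
\ddot u+f(u)\dot u+g(u)-\kappa=\kappa V .
$$
Multiply by $\kappa U+\gamma_0\dot u$, and bound the right side by $\frac12\kappa^2V^2+\frac12(\kappa U+\gamma_0\dot u)^2$. Define
$$
\Psi_1=\kappa U\dot u+\tfrac12\gamma_0\dot u^2+\int_1^u\bigl\{\kappa[f(x)-\gamma_0](x-1)+\gamma_0[g(x)-\kappa]\bigr\}\,dx .
$$
The result is
$$
\dot\Psi_1\le-\left(\gamma_0f-\tfrac12\gamma_0^2-\kappa\right)\dot u^2-\kappa U[g(u)-\kappa]+\tfrac12\kappa^2(U^2+V^2).
$$
The first bracket is nonnegative by (H1).

Define $\Psi_2$ by substituting $v$, $-\dot v$ and $f(-x)$ for $u$, $\dot u$ and $f(x)$. It obeys the corresponding inequality in reversed time. Since $g(u)-\kappa=U[\kappa+mu(u+1)]$, adding the two inequalities gives
$$
\frac{d}{dt}(\Psi_2-\Psi_1)\ge\kappa m\left[u(u+1)U^2+v(v+1)V^2\right]\ge0 .
$$
The middle expression is integrable and uniformly continuous, so it tends to zero at both ends. Hence the solution tends to $O$ or $P_+$ at each end, and $O$ is excluded.

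The monotone function $\Psi_2-\Psi_1$ thus has equal limits at $\pm\infty$ and is constant. This forces $u=v=1$. ∎

#### 2. The heteroclinic cycle

A *kink* is a confined symmetric connection from $P_-$ to $P_+$ for which $u$ has exactly one zero.

**Lemma 4.** For $\gamma$ in a compact interval, kinks converge to $P_\pm$ uniformly as $t\to\pm\infty$, and they form a compact set.

*Proof.* If $u$ vanishes at $t_0$, then $v$ vanishes at $-t_0$. Suppose $|t_0|$ were unbounded along a sequence of kinks. A limit would be a confined solution with $u\le0\le v$ throughout, or with the reverse signs. Then
$$
\frac{d}{dt}[\dot u+F(u)]=\kappa v-g(u)
$$
has one sign, so $|u|+|v|$ is integrable. The limit therefore tends to $O$, contrary to Lemma 2.

Thus $u,v>0$ beyond a fixed time. If convergence to $P_+$ were not uniform, translates by times tending to infinity would converge to a solution forbidden by Lemma 3.

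A limit of kinks is consequently a confined symmetric connection. Its zeros are simple by Lemma 2, so it has exactly one. ∎

**Lemma 5.** For all sufficiently large $\gamma$ there is exactly one kink, and it is nondegenerate.

*Proof.* Put $\epsilon=1/\gamma$, and let primes denote derivatives with respect to $\epsilon t$. Equation (2) becomes $u'=p$, $v'=q$, with
$$
\epsilon^2p'=\kappa v-g(u)-(1+\epsilon bu^\delta)p,\qquad
\epsilon^2q'=\kappa u-g(v)+(1+\epsilon b(-v)^\delta)q .
$$
The critical manifold is normally hyperbolic and carries the flow
$$
u'=\kappa v-g(u),\qquad v'=g(v)-\kappa u.\tag{8}
$$

By Fenichel's theory [13], its part over a large square persists as a $C^1$-close, locally invariant graph $\mathcal M_\epsilon$. This graph contains every orbit that stays near it for all time. Constructed with a symmetric cutoff, it is $R$-invariant.

The velocity bound holds with $\min_{|u|\le M}f$ in place of $\gamma_0$, so $p,q=O(1)$ on confined solutions. The fast equations then place these solutions within $O(\epsilon)$ of the critical manifold. Hence they lie on $\mathcal M_\epsilon$.

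For (8), the point $(1,1)$ is a saddle whose stable direction has slope in $(0,1)$. Follow its two stable branches backward in time.

On the lower branch, $u',v'>0$ initially. Wherever $u+v>0$ and $v<1$, the inequality $v'\ge0$ implies $u<v$ and $u'>0$. At a first zero of $v'$ we would have $v''=-\kappa u'<0$, which contradicts $v'>0$ just afterwards. The branch is therefore monotone while $u+v>0$. It cannot converge monotonically to the origin, where the eigenvalues of (8) are imaginary. So it crosses $u+v=0$ transversally, and reflection extends it to a monotone kink.

On the upper branch, $v>1$ and $v'\le0$ imply $u>v$ and $u'<0$. The same argument shows that this branch is monotone and leaves the square.

Both conclusions persist on $\mathcal M_\epsilon$, giving exactly one kink. By normal hyperbolicity, every bounded solution of its variational equation is tangent to $\mathcal M_\epsilon$. Within $\mathcal M_\epsilon$ the forward-bounded solutions form a one-dimensional space. The kink is therefore nondegenerate. ∎

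We continue this kink by a parity argument in the spirit of analytic global bifurcation theory [14].

**Lemma 6.** For all but finitely many $\gamma\ge\gamma_*$, the number of nondegenerate kinks is odd.

*Proof.* Near the initial point of a kink, parametrize $W^s(P_+)$ analytically as $Z(\xi,\gamma)$, with $\xi\in\mathbb R^2$. Let $\pi$ be the projection along $\operatorname{Fix}R$.

By the uniform convergence in Lemma 4, every nearby kink solves the two equations $\pi Z=0$. Conversely, by Lemmas 1 and 2, every nearby solution of these equations with $\gamma\ge\gamma_*$ is a kink.

Let $\mathcal D$ be $\det\partial_\xi(\pi Z)$ times the sum of the squares of the $3\times3$ minors of $[\partial_\xi Z,\ R\,\partial_\xi Z]$. A kink is nondegenerate exactly when $\mathcal D\ne0$.

Complexify the germ of $\{\pi Z=0\}$ at the given kink. It has finitely many irreducible components. By the implicit function theorem, those on which $\mathcal D\not\equiv0$ are curves on which $\gamma$ is nonconstant. On each of them, $\mathcal D$ can vanish nearby only at the base point.

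A component that is not invariant under complex conjugation has no other real point nearby. For an invariant component, conjugation lifts to an antiholomorphic involution of its normalizing disk. The fixed set of this involution is an arc through the center, so the component has exactly two real half-branches.

Thus, near any kink, the other nondegenerate kinks form an even number of half-branches. Each is a graph over a one-sided interval of $\gamma$.

By Lemma 4, finitely many such neighborhoods cover the kinks over any interval $[\gamma_*,\gamma_1]$. Off a finite set of $\gamma$, the number of nondegenerate kinks therefore has constant parity. By Lemma 5 it equals one for all large $\gamma$. ∎

Applying Lemma 6 also to $-z$ gives the return connection. This proves the first assertion of Theorem 2.

#### 3. Positive entropy

We use two published results.

**Linearization** (Belitskii [15]). A smooth vector field is $C^1$-linearizable at a hyperbolic equilibrium if $\operatorname{Re}\lambda_i\ne\operatorname{Re}\lambda_j+\operatorname{Re}\lambda_k$ whenever $\operatorname{Re}\lambda_j<0<\operatorname{Re}\lambda_k$. Every bifocus satisfies this condition.

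**Symmetric tangles** (Homburg, Lamb and Turaev [9, Theorem 1]). Consider a smooth reversible flow on $\mathbb R^{2n}$ with $\dim\operatorname{Fix}R=n$, having a normally hyperbolic one-parameter family of symmetric saddle periodic orbits. Suppose that one of these orbits has a strongly transverse symmetric homoclinic orbit. This means that its unstable manifold meets $\operatorname{Fix}R$ transversally there, and shares only the flow direction with its stable manifold. Then the flow has positive topological entropy in every neighborhood of the two orbits.

Reference [9] notes that such tangles occur near a homoclinic loop to a symmetric saddle-focus. Our equilibria are not symmetric under $R$, so we construct the tangle directly, by the passage method of Shilnikov and Lin [16].

*Passages.* Near $P_+$ choose linearizing coordinates $(\xi,\zeta)\in\mathbb C^2$, with
$$
\dot\xi=\lambda_s\xi,\qquad \dot\zeta=\lambda_u\zeta,\qquad \operatorname{Re}\lambda_s<0<\operatorname{Re}\lambda_u .
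$$
Normalize them so that the cycle enters at $(1,0)$ and exits at $(0,1)$. A passage of duration $T+\tau$ enters and exits at
$$
\bigl(e^{i\phi},\,e^{i\psi-\lambda_u(T+\tau)}\bigr)\quad\text{and}\quad\bigl(e^{i\phi+\lambda_s(T+\tau)},\,e^{i\psi}\bigr).
$$
The flow identifies the entry and exit sections with $R$-invariant hyperplane sections $\Sigma_+$ and $\Sigma_-$ through the symmetric points of the two connections.

A passage near $P_-$ is the reversed mirror image of one near $P_+$. An orbit near the cycle is therefore described by a sequence of passages near $P_+$. Consecutive passages have, alternately, mirror exit points and mirror entry points.

*Gluing.* On $\Sigma_+$, choose linear coordinates centered at the symmetric point in which $R(c,k,h)=(-c,k,h)$. By nondegeneracy, we may arrange that $\partial_\phi(c,k,h)=(1,1,0)$ at that point. Since $(\phi,\zeta)$ are also coordinates, the derivative of $h$ there is $\operatorname{Re}(a_+\zeta)$ with $a_+\ne0$.

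Two entry points are mirror images when $c+c'=k-k'=h-h'=0$. Solving the first two equations for the angles gives
$$
\phi=A(\zeta,\zeta'),\qquad\phi'=A(\zeta',\zeta),\qquad B(\zeta,\zeta')=0 .
$$
Here $A,B$ are $C^1$ and vanish at zero. The function $B$ is antisymmetric, with linear part $\operatorname{Re}[a_+(\zeta-\zeta')]$. The exit conditions have the same form, with a constant $a_-\ne0$.

Let $T\to\infty$ along a sequence on which the phases of $e^{-\lambda_uT}$ and $e^{\lambda_sT}$ both tend to zero modulo $2\pi$. Keep $\tau$ bounded, and rescale the equations $B=0$. The gluing conditions become
$$
\begin{aligned}
\text{entry:}&\quad\phi,\phi'=o(1),&h_+(\tau,\psi)-h_+(\tau',\psi')&=o(1),\\
\text{exit:}&\quad\psi,\psi'=o(1),&h_-(\tau,\phi)-h_-(\tau',\phi')&=o(1),
\end{aligned}\tag{9}
$$
where
$$
h_+(\tau,\psi)=\operatorname{Re}(a_+e^{i\psi-\lambda_u\tau}),\qquad h_-(\tau,\phi)=\operatorname{Re}(a_-e^{i\phi+\lambda_s\tau}).
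$$
Each $o(1)$ denotes a function that tends to zero in $C^1$.

*The return map.* Since $\lambda_u$ is not real, $h_+(\tau,0)$ takes every real value infinitely often. Both functions $h_\pm(\tau,0)$ have only countably many critical points. We can therefore choose $\tau^0\ne\tau^1$, critical for neither function, with
$$
h_+(\tau^0,0)=h_+(\tau^1,0)=e_* .
$$
For $j=0,1$, let $\tau_j(\psi,e)$ be the local solution of $h_+(\tau,\psi)=e$ near $\tau^j$.

A point of $\Sigma_+$ has a mirrored incoming passage and an outgoing passage. Call their exit angles $p$ and $q$, and let $e$ be the mean of their two values of $h_+$. Let $U_{ij}$ consist of the points whose incoming and outgoing times are near $\tau^i$ and $\tau^j$.

By the entry condition in (9), $(p,q,e)$ are coordinates on $U_{ij}$, ranging over a fixed small box about $(0,0,e_*)$. In these coordinates the two times are $\tau_i(p,e)+o(1)$ and $\tau_j(q,e)+o(1)$. The involution $R$ maps $U_{ij}$ to $U_{ji}$ and exchanges $p$ with $q$.

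A point $(p,q,e)\in U_{ij}$ returns to $(\bar p,\bar q,\bar e)\in U_{jl}$ exactly when the exit condition holds:
$$
q,\bar p=o(1),\qquad h_-(\tau_j(q,e),0)-h_-(\tau_j(\bar p,\bar e),0)=o(1).
$$
On a slightly smaller range of $e$, the implicit function theorem gives the return map in the form
$$
(q,\ \bar p,\ \bar e-e)=\mathcal E_{ijl}(p,\bar q,e),\qquad\|\mathcal E_{ijl}\|_{C^1}\le\varepsilon,\tag{10}
$$
where $\varepsilon\to0$ as $T\to\infty$.

Differentiate (10), using the maximum norm. A nonzero tangent vector in the cone $|dq|\ge\max(|dp|,|de|)$ has an image satisfying
$$
|d\bar q|\ge|dq|/\varepsilon,\qquad\max(|d\bar p|,|d\bar e|)\le2\varepsilon|d\bar q| .
$$
This cone is thus invariant and expanding. Its mirror image has the same property for the inverse map. Moreover, (10) carries a curve tangent to the cone and spanning the full range of $q$ to another such curve in each next chart.

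*The tangle.* Glue a passage to itself at both ends. The equations $B=0$ then hold identically. The two angle equations determine $\phi$ and $\psi$ for each $\tau$ near $\tau^0$.

This gives a curve of fixed points in $U_{00}$, representing symmetric periodic orbits. It is a transverse intersection of $\operatorname{Fix}R$ with its preimage under the passage map, so it is smooth. The two cones show that the family is normally hyperbolic and of saddle type.

Take the fixed point with $e=e_*$. By the graph transform, its unstable curve spans the full range of $q$ in $U_{00}$. The image of this curve does the same in $U_{01}$.

An outgoing passage exits on $\operatorname{Fix}R$ exactly when it can be glued to itself at the exit. This is a single equation $q=o(1)$, and the unstable curve in $U_{01}$ crosses its solution surface transversally. The orbit through the crossing point is symmetric, so it is homoclinic to the periodic orbit. It is distinct from that orbit because it has a passage with $\tau$ near $\tau^1$.

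The homoclinic orbit remains in the charts $U_{ij}$. The tangent to the unstable curve lies in the expanding cone, so its forward iterates are unbounded. Vectors tangent to the stable manifold of the whole periodic family have bounded forward iterates. These two manifolds are therefore transverse.

In particular, the stable and unstable manifolds of the chosen periodic orbit share only the flow direction. As in Sec. II, this also gives transversality to $\operatorname{Fix}R$. The homoclinic orbit is thus strongly transverse, and the theorem of Ref. [9] applies.

For large $T$, both orbits lie in any prescribed neighborhood of the cycle. This completes the proof of Theorem 2. ∎

Bifoci and nondegenerate symmetric connections persist under small smooth reversible perturbations. The chaos obtained here therefore persists under small changes of all five parameters.

## IV. EXPERIMENTAL REALIZATION

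Theorem 1 places no restriction on the coupling, so it applies to the circuit proposed in Ref. [3] for as long as (1) describes that circuit. At turning points, $H^{1/4}$ is a fixed multiple of $|x_2|$. For first-order damping with $\eta^2<8\alpha$, a logarithmic plot of the growing peaks against time should therefore approach the slope $3\alpha\gamma/(9\alpha-\eta^2)$.

Theorem 2 requires $\kappa>\omega_0^2$, whereas the capacitive coupling of that circuit gives $\kappa=\omega_0^2/2$. Reaching the heteroclinic regime would require a stronger, active coupling element.

## V. CONCLUSION

We have proved that the $\mathcal{PT}$-symmetric coupled Liénard oscillators are chaotic for every order of nonlinear damping, over an explicit range of strong gain with at most finitely many exceptions. In this range all three stationary states are unstable, and the chaos is organized by a heteroclinic cycle between the two nontrivial ones. We have also found the exact boundary for finite-time blow-up and the exact growth rate below it. For the models simulated in Ref. [3], no prescribed drive can remove blow-up for all initial conditions.

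Several questions remain open. The values $\gamma=0.1$ and $0.4$ used in those simulations lie outside the range of Theorem 2, and we have not treated the quasiperiodic motion seen at weak gain. The chaotic set is built from saddle orbits and is not claimed to attract. We also do not know whether any exceptional values of $\gamma$ actually occur.
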